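\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sk}{\operatorname{Sk}}
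\newcommand{\Com}{\operatorname{Com}}
\newcommand{\qTr}{\operatorname{qTr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}

\title[Quantum superintegrability on moduli spaces]{Quantum superintegrability on moduli spaces of flat connections:\\ The commutant of a subsurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all conserved quantities of the quantum systems whose Hamiltonians are Wilson loops along disjoint curves on a surface. Let $G$ be any simple simply connected group, let $q$ be generic, and let the surface have boundary and negative Euler characteristic. We prove that the commutant of the Hamiltonians in the skein algebra is the skein algebra of the cut surface, with paired boundary loops identified. This algebra is also the fixed algebra of any multitwist along the curves. It is free over the Hamiltonians, and they form its commutant. This quantizes the superintegrable systems of Arthamonov and Reshetikhin. More generally, the commutant of the skeins in a subsurface consists of the skeins in its complement. For closed surfaces the same results hold for the image of the skein algebra in its formal completion.
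\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The moduli space of flat $G$-connections on an oriented surface $\Sigma$ is a Poisson variety, and traces of holonomies along disjoint simple curves Poisson commute. In higher rank these functions are too few to form a Liouville integrable system. Arthamonov and Reshetikhin \cite{AR} showed that, for surfaces with boundary, they form a \emph{superintegrable} system. Its integrals of motion are the functions defined by graphs which avoid the curves, and superintegrability is the statement that the algebra of these functions has the largest possible dimension. The moduli space is quantized by the skein algebra $A$, which is spanned by ribbon graphs in $\Sigma\times[0,1]$ colored by representations of the quantum group $U_q(\g)$.

De Clercq, Reshetikhin and Stokman \cite{DRS} developed a graphical calculus for quantum vertex operators and derived topological $q$-KZ equations from it. One of their stated aims is a quantum superintegrable system which quantizes that of \cite{AR} for a punctured torus. This raises the problem of finding all conserved quantities of the quantum Hamiltonians, for any surface and any system of curves. Skeins which avoid the curves are clearly conserved. The difficulty is the converse: a linear combination of graphs which commutes with the Hamiltonians has to be moved off the curves by means of skein relations.

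We solve this problem for every simple simply connected $G$ and generic $q$. Let $C$ be a system of disjoint curves on a surface $\Sigma$ with boundary and $\chi(\Sigma)<0$. Let $H$ be the algebra of Wilson loops along $C$ and $\partial\Sigma$. Let $J$ be the skein algebra of the surface cut along $C$, modulo the identification of the Wilson loops on the two sides of each cut. Write $\Com$ for the commutant in $A$. Our first result is that $J$ embeds in $A$, that it is free over the polynomial algebra $H$, and that
\[
\Com(H)=J,\qquad \Com(J)=H.
\]
The chain $H\subseteq J\subseteq A$ is a flat deformation of the classical one.

The second result concerns the mapping class group. If $\tau$ is a product of nonzero powers of the Dehn twists along all the curves of $C$, then its fixed algebra is
\[
A^\tau=J.
\]
Both results are contained in Theorem \ref{main}.

The third result, Theorem \ref{haag}, extends the first one to subsurfaces. For a subsurface $S$ in the interior of $\Sigma$ with non-contractible boundary circles, let $A(S)\subseteq A$ be the span of the skeins lying over $S$. Then
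\[
\Com\bigl(A(S)\bigr)=A\bigl(\ol{\Sigma\setminus S}\bigr).
\]
In algebraic quantum field theory this property of a net of observables is called Haag duality. For closed surfaces of genus at least two we prove all three results for the skein algebra modulo the skeins which vanish to all orders at $q=1$. We do not prove here that this ideal is zero.

For $G=\mathrm{SL}_2$ such questions can be approached through the basis of multicurves, which was used in \cite{PS} to compute the center. We use no basis of webs adapted to the curves. For quantized cluster varieties, a description of the invariants of a Dehn twist in terms of the cut surface is part of the modular functor conjecture of Fock and Goncharov \cite{FG}, see also \cite{GS}. Schrader and Shapiro \cite{SS} proved the algebraic form of that conjecture for $\mathrm{PGL}_n$. The equality $A^\tau=J$ is the counterpart of this description for skein algebras, in all Lie types; we make no comparison with the cluster quantization. For differential operators in place of skein algebras, commutant theorems of this kind go back to Knop \cite{Kn}, and superintegrable systems on graph connections were constructed in \cite{RS}.

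The proof has three steps. The $q$-KZ equation of \cite{DRS} diagonalizes a Dehn twist on quantum vertex operators. It implies that a conserved quantity $x$ satisfies $zx\in J$ for some nonzero $z\in H$. The highest weight terms of traces of vertex operators show that $z$ can be chosen \emph{monic}, in a sense which prevents its zeros from escaping to infinity as $q\to1$. Next we prove that the skein algebra of a surface is free over its boundary loops. This extends the separation of variables theorem of Joseph and Letzter \cite{JL} to surfaces and, like Baumann's proof \cite{Ba} of that theorem, uses canonical bases. These two steps reduce the removal of the denominator $z$ to a question at $q=1$. There it follows from the fact that generic flat connections on a divisor can be glued.

The paper is organized as follows. Section \ref{prelim} recalls skein algebras and defines $H$ and $J$. Section \ref{annulus} treats vertex operators and produces the monic denominators. Separation of variables is proved in Section \ref{separation}. Section \ref{classical} contains the results on classical moduli spaces, and the main theorems are deduced in Section \ref{commutants}.

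\section{Quantum groups and skein algebras}\label{prelim}

\subsection{Modules over $U_q(\g)$}

Let $\g$ be a complex simple Lie algebra of rank $r$ and dimension $d$. Let $G$ be the corresponding simply connected group, $T$ a maximal torus and $W$ the Weyl group. We write $\Lambda$ for the weight lattice, $\Lambda^+$ for the dominant weights and $\omega_1,\dots,\omega_r$ for the fundamental weights. For $\lambda\in\Lambda$ put $\lambda^*=-w_0\lambda$, and let $|\lambda|$ be the sum of the values of the positive coroots on $\lambda$. For the form $\langle\cdot,\cdot\rangle$, the quantum group $U_q=U_q(\g)$, the R-matrix $\cR$, the twist $\vartheta$ and the partial quantum trace $\qTr$ we follow \cite[\S 1]{DRS}.

Fix an integer $\ell>0$ with $\ell\langle\Lambda,\Lambda\rangle\subseteq\ZZ$ and an indeterminate $v$, and set
\[
q=v^\ell,\qquad \hbar=v-1,\qquad \cO=\CC[v]_{(\hbar)},\qquad \KK=\CC(v).
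\]
For an $\cO$-module $X_\cO$ we write $X=\KK\otimes_\cO X_\cO$ and $\ol X=X_\cO/\hbar X_\cO$. We call $X_\cO$ \emph{separated} if $\bigcap_a\hbar^aX_\cO=0$. Free modules are separated.

\begin{lemma}\label{lift}
An $\cO$-linear map from a separated module to a torsion-free module is injective if it is injective modulo $\hbar$.
\end{lemma}
\begin{proof}
A nonzero element of the kernel has the form $\hbar^ax$ with $x$ nonzero modulo $\hbar$. The target is torsion-free, so $x$ lies in the kernel as well, a contradiction.
\end{proof}

Let $V_\lambda$ be the Weyl module over $\cO$ of highest weight $\lambda\in\Lambda^+$, with highest weight vector $\bm_\lambda$ and dual vector $\bm_\lambda^*$. All nonzero quantum integers are units of $\cO$. Hence the finite direct sums of Weyl modules form a ribbon category $\cM_\cO$ with $\Hom(V_\lambda,V_\mu)=\delta_{\lambda\mu}\cO$. Over $\KK$ it becomes the category $\cM$ of finite-dimensional $U_q$-modules of type one, and modulo $\hbar$ it becomes the category of representations of $G$. We keep the notation $V_\lambda$ in all three settings. The twist acts on $V_\lambda$ by $q^{\langle\lambda,\lambda+2\rho\rangle}$.

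The \emph{expectation value} of a vertex operator $\Phi:V_\nu\to V\otimes V_\nu$ is
\[
\langle\Phi\rangle=(\id\otimes\bm_\nu^*)\Phi(\bm_\nu)\in V[0].
\]
We use the following standard facts, valid over $\KK$ and for $G$ (cf.\ \cite{PRV,EK}). The map $\Phi\mapsto\langle\Phi\rangle$ is injective, and it is bijective for sufficiently dominant $\nu$. The multiplicity of $V_{\lambda+\mu}$ in $V_\lambda\otimes V$ is at most $\dim V[\mu]$.

\subsection{Skein algebras}

All surfaces are compact and oriented. The skein module of an oriented $3$-manifold is spanned by the isotopy classes of $\cM_\cO$-colored ribbon graphs in it, modulo the linear relations which hold in a ball under the Reshetikhin--Turaev functor, see \cite[\S 2]{GJS}. The skein algebra $\Sk_\cO(\Sigma)$ is the skein module of $\Sigma\times[0,1]$, with product given by stacking.

From now on $\Sigma$ is connected and $\chi(\Sigma)<0$. Put $\Rep(\Sigma)=\Hom(\pi_1\Sigma,G)$. If $\partial\Sigma\neq\emptyset$, then $\Sigma$ is a thickening of a trivalent graph $\Gamma$. A \emph{coloring} $\nu$ of $\Gamma$ assigns dominant weights to the half-edges, such that the two halves of an edge $e$ carry dual weights $\nu_e,\nu_e^*$. For a vertex $x$ we write $V_{\nu,x}$ for the tensor product of the three Weyl modules at $x$.

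\begin{proposition}\label{basic}\hfill
\begin{enumerate}
\item If $\partial\Sigma\neq\emptyset$, then placing coupons at the vertices of $\Gamma$ gives an isomorphism
\begin{equation}\label{spin}
\bigoplus_\nu\bigotimes_x\Hom_{\cM_\cO}(\one,V_{\nu,x})\overset{\sim}{\longrightarrow}\Sk_\cO(\Sigma).
\end{equation}
\item In all cases $\Sk_\cO(\Sigma)$ is torsion-free over $\cO$, and its reduction modulo $\hbar$ is the integral domain $\CC[\Rep(\Sigma)]^G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Over $\KK$, (1) is the spin network decomposition, see \cite{RSz,BFR,GJS}. Over $\cO$ the map is surjective, since the strands along each edge can be fused and decomposed into Weyl modules. It is injective since its source is free. If $\partial\Sigma\ne\emptyset$, then (2) follows from (1) and the Peter--Weyl theorem.

Let $\Sigma$ be closed, of genus $g\geq2$. We use its description by quantum Hamiltonian reduction \cite{BBJ,Co,GJS}. There are algebras $L_\cO$ and $D_\cO$, both direct sums of Weyl modules, with homomorphisms $L_\cO\to D_\cO$ and $L_\cO\to\cO$, such that $\Sk_\cO(\Sigma)$ is the invariant part of $D_\cO\otimes_{L_\cO}\cO$. Modulo $\hbar$ these homomorphisms are the pullback $\CC[G]\to\CC[G^{2g}]$ along the product of commutators and the evaluation at $1$.

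By \cite{Li} the variety $\Rep(\Sigma)$ is irreducible. At an irreducible representation the product of commutators is submersive \cite{Go}. So $\Rep(\Sigma)$ is a reduced local complete intersection of codimension $d$ in $G^{2g}$, and $\operatorname{Tor}_1^{\CC[G]}(\CC[G^{2g}],\CC)=0$. Tensor a free $L_\cO$-resolution of $\cO$ with $D_\cO$. The result is a complex of free $\cO$-modules whose reduction modulo $\hbar$ has no first homology. By the universal coefficient theorem its zeroth homology $D_\cO\otimes_{L_\cO}\cO$ is torsion-free. Taking invariants is exact, so (2) follows.
\end{proof}

The bracket $\hbar^{-1}[\cdot,\cdot]$ induces on $\CC[\Rep(\Sigma)]^G$ a nonzero multiple of the Atiyah--Bott--Goldman Poisson bracket \cite{AMR,RSz}.

\begin{definition}\label{defA}
The algebra of observables of $\Sigma$ is $A=\KK\otimes_\cO A_\cO$, where
\[
A_\cO=\Sk_\cO(\Sigma)\Big/\bigcap_{a\geq0}\hbar^a\Sk_\cO(\Sigma).
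\]
\end{definition}

If $\partial\Sigma\neq\emptyset$, then $A=\Sk(\Sigma)$ by \eqref{spin}. If $\Sigma$ is closed, $A_\cO$ is the image of the skein algebra in its $\hbar$-adic completion. In both cases Proposition \ref{basic} shows that $A_\cO$ is separated and torsion-free, and that $\ol A=\CC[\Rep(\Sigma)]^G$ is a domain. Hence $A$ is a domain. The mapping class group acts on it by automorphisms.

\subsection{Hamiltonians and integrals}\label{HJ}

A \emph{curve system} is a family $C=(c_1,\dots,c_n)$ of disjoint oriented simple closed curves in $\Sigma$ which are non-contractible, pairwise non-parallel and not parallel to the boundary. We require $n\geq1$ if $\Sigma$ is closed. Let $c_{n+1},\dots,c_{n+b}$ be the boundary circles, with some orientation, and put $p=n+b$. The surface $\Sigma_C$ obtained by cutting along $C$ has $2n+b$ boundary circles, which we orient like the curves they come from. Each of its components $S_1,\dots,S_s$ has nonempty boundary and negative Euler characteristic.

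Let $Z_\cO=\cO[\Lambda]^W$, with its basis of characters $\chi_\lambda$. It is the polynomial algebra in the $\chi_{\omega_i}$. Each oriented simple closed curve defines a homomorphism from $Z_\cO$ to the skein algebra, which maps $\chi_\lambda$ to the \emph{Wilson loop} along the curve with color $V_\lambda$. Wilson loops along the boundary are central.

\begin{definition}
The algebras of Hamiltonians and of integrals associated to $C$ are
\[
H_\cO=Z_\cO^{\otimes p},\qquad\quad J_\cO=\Sk_\cO(\Sigma_C)\otimes_{Z_\cO^{\otimes(2n+b)}}H_\cO,
\]
where both copies of a curve $c_i$ are sent to the $i^{\mathrm{th}}$ tensor factor of $H_\cO$.
\end{definition}

Viewing $\Sigma_C$ as the complement of a collar of $C$ gives an algebra homomorphism
\[
\iota:J_\cO\to A_\cO.
\]
Through $\iota$ we regard $A_\cO$ as a bimodule over $H_\cO$.

Order $\Lambda^p$ by first comparing $\sum_i|\lambda_i|$, and then comparing lexicographically. This total order is compatible with addition and refines the dominance order. A dominant element has only finitely many dominant predecessors.

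\begin{definition}
An element of $\cO[\Lambda^p]$ is monic if the coefficient of its largest monomial is a unit of $\cO$.
\end{definition}

Products of monic elements are monic, and monic elements are nonzero modulo $\hbar$.

\begin{lemma}\label{monic}
If $z\in H_\cO$ is monic, then $H_\cO/zH_\cO$ is a free $\cO$-module.
\end{lemma}
\begin{proof}
The largest exponent $\kappa$ of $z$ is dominant. For $\mu\in(\Lambda^+)^p$ the product $z\chi_\mu$ is a unit multiple of $\chi_{\kappa+\mu}$ plus a combination of smaller characters. So the $z\chi_\mu$, together with the $\chi_\mu$ for which $\mu-\kappa$ is not dominant, form a basis of $H_\cO$.
\end{proof}

The lemma fails for $z=1-\hbar\chi_{\omega_1}$. Divisibility by such an element cannot be detected modulo $\hbar$, which is why we keep track of monicity below.

\section{Quantum vertex operators and the annulus}\label{annulus}

\subsection{The annular category}

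Let $\An$ be a disc with a smaller open disc removed, and fix a framed base point to the right of the hole. The \emph{annular category} $\cC$ has the same objects as $\cM$. The space $\Hom_\cC(V,V')$ is the skein module over $\KK$ of $\An\times[-1,1]$, with one end colored by $V$ at the lower base point and one colored by $V'$ at the upper base point. Filling the hole with a vertical strand colored by $V_\lambda$ defines functors
\[
E_\lambda:\cC\to\cM,\qquad V\mapsto V_\lambda\otimes V\qquad(\lambda\in\Lambda^+).
\]
Let $t_\lambda\in T(\KK)$ be the point with $e^\mu(t_\lambda)=q^{2\langle\lambda+\rho,\mu\rangle}$. These points are Zariski dense.

For $\Phi:V_\nu\to V\otimes V_\nu$ let $\ell(\Phi)\in\Hom_\cC(\one,V)$ be a loop around the hole, colored by $V_\nu$, from which a strand colored by $V$ emerges at a coupon $\Phi$. We position and orient it so that
\[
E_\lambda(\ell(\Phi))=\qTr_{V_\nu}\bigl((\id\otimes\Phi)\cR^{21}\cR\bigr):V_\lambda\to V_\lambda\otimes V.
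\]
As in \cite[Lemma 3.10]{DRS}, triangularity of $\cR$ gives $(\bm_\lambda^*\otimes\id)\cR^{21}\cR(\bm_\lambda\otimes y)=q^{2\langle\lambda,\mu\rangle}y$ for $y$ of weight $\mu$. Hence
\begin{equation}\label{expect}
(\bm_\lambda^*\otimes\id)E_\lambda(\ell(\Phi))\bm_\lambda=\psi_\Phi(t_\lambda),\qquad
\psi_\Phi=\sum_\mu\Tr_{V_\nu[\mu]}(\Phi)\,e^\mu\in V[0]\otimes\KK[\Lambda].
\end{equation}
Here $\psi_\Phi$ is the generalized character of Etingof and Kirillov \cite{EK}. Its highest term is $\langle\Phi\rangle e^\nu$.

\begin{lemma}\label{faithful}
A morphism $f$ of $\cC$ with $E_\lambda(f)=0$ for all $\lambda\in\Lambda^+$ is zero.
\end{lemma}
\begin{proof}
Bending the incoming strand upwards on the right commutes with $E_\lambda$, so we may assume $f\in\Hom_\cC(\one,V)$. Fuse the strands of $f$ which cross a meridian disc of the solid torus $\An\times[-1,1]$, and evaluate the graph in the complementary ball. This writes $f$ as a finite sum $\sum_\nu\ell(\Phi_\nu)$. By \eqref{expect} we have $\sum_\nu\psi_{\Phi_\nu}=0$. If $\nu$ were maximal with $\Phi_\nu\neq0$, the coefficient of $e^\nu$ in this sum would be $\langle\Phi_\nu\rangle\neq0$.
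\end{proof}

\subsection{Wilson loops and the topological $q$-KZ equation}

For $z\in Z$ let $z^{\mathrm{in}},z^{\mathrm{out}}\in\End_\cC(V)$ be the identity strand together with the Wilson loop $z$ along the inner, respectively outer, boundary of $\An$, oriented as in $\ell(\Phi)$. We make $\cC$ into a $Z$-linear category by means of the inner loops, and write $z$ for $z^{\mathrm{in}}$. Let $\tau_V\in\End_\cC(V)$ be the image of the identity strand under a full twist of $\An\times[-1,1]$ about its axis. It is invertible, and for one of the two directions of the twist we have
\[
E_\lambda(\tau_V)=\vartheta_{V_\lambda\otimes V}(\vartheta_{V_\lambda}^{-1}\otimes\id_V).
\]

\begin{lemma}\label{qKZ}
On the $V_{\lambda+\mu}$-isotypic component of $V_\lambda\otimes V$ one has
\[
E_\lambda(z)=z(t_\lambda),\qquad E_\lambda(z^{\mathrm{out}})=z(t_{\lambda+\mu}),\qquad E_\lambda(\tau_V)=q^{\langle\mu,\mu\rangle}e^\mu(t_\lambda).
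\]
\end{lemma}
\begin{proof}
The first two formulas follow from \eqref{expect} with $\Phi=\id$ and naturality. The third is the quotient of the twists of $V_{\lambda+\mu}$ and $V_\lambda$.
\end{proof}

The third formula is the topological operator $q$-KZ equation \cite[Prop.\ 3.5]{DRS}, with finite-dimensional auxiliary spaces. We next show that, up to a monic factor, the projection onto the component $\mu=0$ can be drawn with no strand passing through the annulus. The factor is a determinant of the kind introduced in \cite{PRV}.

\begin{proposition}\label{projector}
For each $V$ there are a monic $\delta\in Z_\cO$ and $\pi\in\End_\cC(V)$ such that
\begin{enumerate}
\item $\pi$ is a sum of morphisms which factor through $\one$;
\item if $\delta(t_\lambda)\neq0$, then $E_\lambda(\pi)$ is $\delta(t_\lambda)$ times the projection of $V_\lambda\otimes V$ onto its $V_\lambda$-isotypic component.
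\end{enumerate}
\end{proposition}
\begin{proof}
Let $m=\dim V[0]$. If $m=0$ take $\delta=1$ and $\pi=0$. Otherwise choose $\nu$ sufficiently dominant. There are $G$-intertwiners $\Phi_j:V_\nu\to V\otimes V_\nu$ ($1\le j\le m$) whose expectation values form a basis of $V[0]$. By transposition there are $G$-intertwiners $\Psi_i:V_\nu\otimes V\to V_\nu$ with $\Psi_i(\bm_\nu\otimes\langle\Phi_j\rangle)=\delta_{ij}\bm_\nu$. Lift all of them to $\cM_\cO$.

Let $a_j\in\Hom_\cC(\one,V)$ be a $V_\nu$-colored loop around the hole which emits $V$ at a coupon $\Phi_j$. Let $b_i\in\Hom_\cC(V,\one)$ be such a loop which absorbs $V$ at a coupon $\Psi_i$. Then $b_ia_j$ consists of two parallel loops joined by a rung. It is the closure of an endomorphism $\Theta_{ij}$ of $V_\nu\otimes V_\nu$ in $\cM_\cO$, and
\[
\Theta_{ij}\equiv(\Psi_i\otimes\id)(\id\otimes\Phi_j)\pmod\hbar.
\]
Decomposing $V_\nu\otimes V_\nu$, we see that $M_{ij}=b_ia_j$ is an $\cO$-linear combination of Wilson loops $\chi_\kappa$ with $\kappa\leq2\nu$. The coefficient of $\chi_{2\nu}$ is the eigenvalue of $\Theta_{ij}$ on $\bm_\nu\otimes\bm_\nu$, which is $\delta_{ij}$ modulo $\hbar$. Thus $\delta=\det M$ is monic, with largest monomial $e^{2m\nu}$.

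Put $\pi=\sum_{i,j}\operatorname{adj}(M)_{ji}\,a_jb_i$. If $\delta(t_\lambda)\ne0$, then $\delta(t_\lambda)^{-1}E_\lambda(\pi)$ is an idempotent with image $V_\lambda^{\oplus m}$. The multiplicity of $V_\lambda$ in $V_\lambda\otimes V$ is at most $m$, so this is the isotypic projection.
\end{proof}

\subsection{Conserved quantities up to a denominator}

Let $C$ be a curve system, and let $\tau_i$ be the Dehn twist along $c_i$. A \emph{multitwist} along $C$ is a product $\tau=\tau_1^{k_1}\cdots\tau_n^{k_n}$ with all $k_i\neq0$.

\begin{proposition}\label{denominator}
Suppose that $x\in A$ commutes with $H$, or is fixed by a multitwist along $C$. Then $zx\in\iota(J)$ for some monic $z\in H_\cO$.
\end{proposition}
\begin{proof}
Identify a neighborhood of $c_i\times[0,1]$ in $\Sigma\times[0,1]$ with $\An\times[-1,1]$, preserving the orientations of the $3$-manifold and of the curve. We do this so that inner loops correspond to left multiplication and outer loops to right multiplication. By fusing strands and taking direct sums of colors, we represent $x$ by a combination of graphs which meet the $i^{\mathrm{th}}$ neighborhood in one straight strand, with a color $X_i$ independent of the graph.

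For $f\in\bigotimes_{i=1}^n\End_\cC(X_i)$ let $x[f]\in A$ be obtained by replacing these strands with $f$. This is linear in $f$, and $x[1]=x$. For $z\in Z^{\otimes n}\subseteq H$ we have
\begin{equation}\label{insert}
x[zf]=z\,x[f],\qquad x[z^{\mathrm{out}}f]=x[f]\,z,\qquad x[\tau_{X_i}f]=\tau_i(x[f]),
\end{equation}
after fixing the handedness of the Dehn twists, which does not affect the statement. For $\lambda\in(\Lambda^+)^n$ put $E_\lambda=\bigotimes_iE_{\lambda_i}$. Let $\Omega\subset\Lambda^n$ be the set of nonzero tuples $\mu$ in which each $\mu_i$ is a weight of $X_i$. It is finite and $W^n$-stable.

Call $f$ \emph{neutral} if, for every $\lambda$, the operator $E_\lambda(f)$ vanishes on the isotypic components of type $\lambda+\mu$ with $\mu\in\Omega$. Let $\delta$ and $\pi$ be the tensor products of the elements attached to the $X_i$ by Proposition \ref{projector}. If $f$ is neutral, then $\delta(\delta f-f\pi)$ is annihilated by every $E_\lambda$. It is therefore zero, by Lemma \ref{faithful} applied in each tensor factor. The skein $x[f\pi]$ is a combination of graphs which miss one annulus $\An\times\{\mathrm{pt}\}$ in each of the $n$ neighborhoods. Hence
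\begin{equation}\label{neutral}
\delta^2x[f]=\delta\,x[f\pi]\in\iota(J)\qquad\text{for neutral }f.
\end{equation}
It remains to find a neutral $f$ for which $x[f]$ is a monic multiple of $x$.

Suppose that $\tau(x)=x$. The polynomial
\[
P(y)=\prod_{\mu\in\Omega}\Bigl(y-\prod_{i=1}^n\bigl(q^{\langle\mu_i,\mu_i\rangle}e^{\mu_i}\bigr)^{k_i}\Bigr),
\]
with $e^{\mu_i}$ placed in the $i^{\mathrm{th}}$ tensor factor, has coefficients in $H_\cO$. By Lemma \ref{qKZ} the element $f=P\bigl(\bigotimes_i\tau_{X_i}^{k_i}\bigr)$ is neutral. By \eqref{insert} we have $x[f]=P(1)x$. Each factor of $P(1)$ is a difference of two distinct monomials with unit coefficients, so $P(1)$ is monic.

Suppose that $x$ commutes with $H$. Choose $\kappa\in(\Lambda^+)^n$ with $\langle\kappa,\mu\rangle\neq0$ for all $\mu\in\Omega$, and put $u=\chi_\kappa$. Let $u_\mu$ be obtained from $u$ by the substitution $e^\eta\mapsto q^{2\langle\eta,\mu\rangle}e^\eta$, so that $u_\mu(t_\lambda)=u(t_{\lambda+\mu})$. The polynomial
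\[
Q(y)=\prod_{\mu\in\Omega}\hbar^{-1}(y-u_\mu)
\]
has coefficients in $H$. By Lemma \ref{qKZ} the element $f=Q(u^{\mathrm{out}})$ is neutral, and $x[f]=Q(u)x$ because $xu=ux$. Each factor $\hbar^{-1}(u-u_\mu)$ lies in $\cO[\Lambda^n]$ and has leading coefficient $\hbar^{-1}(1-q^{2\langle\kappa,\mu\rangle})$, which is a unit. So $Q(u)$ is monic.
\end{proof}

\section{Separation of variables for surfaces}\label{separation}

\subsection{The algebra of triple invariants}

In this subsection $q=1$. Let $N\subset G$ be the positive maximal unipotent subgroup. Let $F=\bigoplus_{\lambda\in\Lambda^+}V_\lambda\cong\CC[G/N]$, with the Cartan product, and put
\[
\cT=(F\otimes F\otimes F)^G.
\]
For each pair $ab\in\{12,23,31\}$ and $1\le i\le r$, let $\Delta_{ab}^i\in\cT$ be a nonzero invariant of $V_{\omega_i}\otimes V_{\omega_i^*}$, placed in the tensor factors $a$ and $b$.

\begin{lemma}\label{triple}
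The $3r$ elements $\Delta_{ab}^i$ are algebraically independent, and $\cT$ is a free module over the algebra they generate.
\end{lemma}
\begin{proof}
Let $L_i$ and $R_i$ be the derivations of $\CC[N]$ given by left and right translation along the $i^{\mathrm{th}}$ simple root subgroup. Write $\lambda^i=\langle\lambda,\alpha_i^\vee\rangle$. The map $y\mapsto\bigl(n\mapsto\bm_\lambda^*(n^{-1}y)\bigr)$ identifies $V_\lambda$ with $\bigcap_i\ker R_i^{\lambda^i+1}$. It is $N$-equivariant and takes Cartan products to products. Now $\cT\cong(F\otimes F)^N$, and an $N$-invariant function of $(n_1,n_2)$ has the form $f(n_1^{-1}n_2)$. This gives the standard description
\[
\cT\cong\bigoplus_{\lambda,\mu\in\Lambda^+}\cT_{\lambda,\mu},\qquad
\cT_{\lambda,\mu}=\bigl\{f\in\CC[N]\ \big|\ L_i^{\lambda^i+1}f=0=R_i^{\mu^i+1}f\ \text{ for all }i\bigr\}.
\]
Up to scalars and numbering, the $\Delta_{31}^i$ and $\Delta_{23}^i$ are the function $1$ in the degrees $(\omega_i,0)$ and $(0,\omega_i)$. The element $\Delta_{12}^i$ is the function $D_i$ in degree $(\omega_i,\omega_i^*)$, where $D_i$ is the matrix coefficient of $V_{\omega_i}$ from the lowest to the highest weight.

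For $f\neq0$ let $\varepsilon(f)$ be the pair $(\lambda,\mu)$ with the smallest coordinates such that $f\in\cT_{\lambda,\mu}$. The degree with respect to a locally nilpotent derivation of a domain of characteristic zero is additive, so $\varepsilon(ff')=\varepsilon(f)+\varepsilon(f')$. If one of the two entries of $\varepsilon(f)$ is zero, then $f$ is constant. It follows that $\varepsilon(D_i)=(\omega_i,\omega_i^*)$, and that the $D_i$ are pairwise non-proportional irreducible elements of the polynomial ring $\CC[N]$.

The dual canonical basis $\mathbf B$ of $\CC[N]$ has the following two properties. The kernel of any power of $L_i$ or $R_i$ is spanned by a subset of $\mathbf B$ \cite[Ch.\ 14]{Lu}. Suitably normalized, the $D_i$ satisfy $D_i\mathbf B\subseteq\mathbf B$ \cite{Ca}, \cite[\S 6]{Ki}.

By the first property, the elements $f\in\mathbf B$, each placed in degree $\varepsilon(f)$, form a basis of $\cT$ over the polynomial ring in the $\Delta_{31}^i$ and $\Delta_{23}^i$. By the second, the ideal $(D_i)$ is spanned by $D_i\mathbf B$, so an element of $\mathbf B$ which is divisible by $D_i$ lies in $D_i\mathbf B$. Let $\mathbf B_0$ consist of the elements of $\mathbf B$ divisible by no $D_i$. By unique factorization, each element of $\mathbf B$ is uniquely a monomial in the $D_i$ times an element of $\mathbf B_0$. Since $\varepsilon$ is additive, $\mathbf B_0$ gives a basis of $\cT$ over the polynomial ring in all the $\Delta_{ab}^i$.
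\end{proof}

\subsection{Freeness over the boundary loops}

\begin{theorem}[Separation of variables]\label{free}
Let $S$ be a connected surface with $k\geq1$ boundary circles and $\chi(S)<0$. Then $\Sk_\cO(S)$ is a free module over the algebra $Z_\cO^{\otimes k}$ of boundary loops, with a basis containing $1$.
\end{theorem}
\begin{proof}
Write $S$ as a thickened trivalent graph $\Gamma$. Filter $\Sk_\cO(S)$ by giving the summand $\nu$ of \eqref{spin} the degree $\sum_e|\nu_e|$. Fusing parallel strands shows that this is an algebra filtration. Its terms are direct summands of finite rank over $\cO$.

We first work modulo $\hbar$. The Peter--Weyl filtration of $\CC[G]$ has associated graded algebra $\bigoplus_\nu V_\nu\otimes V_{\nu^*}\subset F\otimes F$. Hence, as in \cite{Ma}, the algebra $\gr\CC[\Rep(S)]^G$ is the subalgebra of $\bigotimes_x\cT$, with one factor for each vertex, in which the two halves of each edge have dual weights. The sum of the remaining graded pieces is a complementary module over this subalgebra.

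A \emph{corner} of $\Gamma$ is a pair of half-edges at a vertex. Each corner is traversed exactly once by the boundary of $S$. The trace in $V_{\omega_i}$ along a boundary circle is obtained by contracting matrix coefficients at the corners of that circle. Its symbol is therefore, up to a nonzero scalar, a product containing one element $\Delta_{ab}^i$ or $\Delta_{ab}^{i^*}$ for each of these corners, where $\omega_{i^*}=\omega_i^*$. Thus the $kr$ fundamental boundary loops have symbols which are products of pairwise disjoint nonempty sets of the variables $\Delta$.

A polynomial ring is free over the subring generated by such products. By Lemma \ref{triple}, the symbols are algebraically independent and $\bigotimes_x\cT$ is free over the algebra they generate. Its direct summand $\gr\CC[\Rep(S)]^G$ is a nonnegatively graded projective module, hence has a homogeneous basis containing $1$.

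Lift this basis to $\Sk_\cO(S)$, preserving degrees and the element $1$. Consider the products of the lifts with monomials in the fundamental boundary loops. Those of total degree at most $a$ form a basis of the $a^{\mathrm{th}}$ term of the filtration modulo $\hbar$. By Nakayama's lemma they form an $\cO$-basis of that term.
\end{proof}

\begin{corollary}\label{Jfree}
The algebra $J_\cO$ is a free $H_\cO$-module with a basis containing $1$. If $z\in H_\cO$ is monic, then $J_\cO/zJ_\cO$ is a free $\cO$-module.
\end{corollary}
\begin{proof}
Apply Theorem \ref{free} to the components of $\Sigma_C$, and use Lemma \ref{monic}.
\end{proof}

\section{Cutting and gluing flat connections}\label{classical}

In this section $q=1$. We use the following results of Steinberg \cite{St}. Each fiber of the adjoint quotient $G\to T/W\cong\CC^r$ consists of finitely many conjugacy classes. Exactly one of them is \emph{regular}, that is, of the maximal dimension $d-r$. The quotient map is smooth at regular elements.

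\subsection{The fibers of the boundary map}

Let $S$ be a connected surface of genus $h$ with $k\geq1$ boundary circles and $\chi(S)<0$. Then $\Rep(S)\cong G^m$ with $m=2h+k-1\geq2$. The boundary holonomies define a map
\[
\beta:\Rep(S)\to(T/W)^k.
\]
We call a representation \emph{good} if its centralizer is finite and all its boundary holonomies are regular. We call a point of $(T/W)^k$ \emph{exceptional} if $G=\mathrm{SL}_2$, $S$ is a pair of pants, and all three coordinates of the point are central.

\begin{proposition}\label{fibers}
The map $\beta$ is flat, and it is smooth at good points. Good points are dense in the fiber over every non-exceptional point.
\end{proposition}
\begin{proof}
Fix a fiber, and put $e=md-kr$. Every component of the fiber has dimension at least $e$.

For conjugacy classes $K_1,\dots,K_k$ consider the map
\[
G^{2h}\times K_1\times\dots\times K_k\to G,\qquad (a,a',g)\mapsto\prod_i[a_i,a_i']\prod_jg_j.
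\]
At a point over $1$, the image of its differential is the orthogonal complement of the Lie algebra of the centralizer of the representation \cite{Go,GHJW}. So the representations with finite centralizer and boundary holonomies in the $K_j$ form a smooth scheme of dimension $(2h-1)d+\sum_j\dim K_j$, if there are any. This number equals $e$ when all $K_j$ are regular, and is smaller otherwise. By Steinberg's results, the scheme-theoretic fiber is smooth of dimension $e$ at good points, and its other points with finite centralizer form a set of dimension less than $e$.

A representation with infinite centralizer fixes a nonzero semisimple or nilpotent element of $\g$. Its image therefore lies in a conjugate of a standard maximal parabolic subgroup $P$. Let $L\supseteq T$ be the Levi factor of $P$ and let $u=\dim G/P$, so that $d=\dim L+2u$. We have $u\geq r$, because the sums of simple roots along the $r$ paths in the Dynkin diagram starting at the node of $P$ are roots. The image in $T/W$ of an element of $P$ depends only on its projection to $L$. Hence the points of the fiber which can be conjugated into $P$ form a set of dimension at most
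\[
u+mu+\dim X_L,
\]
where $X_L$ is the intersection of the fiber with $L^m$.

Take as free generators of $\pi_1S$ the handle loops and the first $k-1$ boundary loops. The conditions on these boundary loops confine $X_L$ to finitely many irreducible varieties
\begin{equation}\label{levi}
L^{2h}\times L(t_1)\times\dots\times L(t_{k-1})
\end{equation}
of dimension $m\dim L-(k-1)r$. Here $L(t)$ is the set of elements of $L$ whose semisimple part is $L$-conjugate to $t\in T$.

If $r\geq2$, the last boundary circle imposes at least one more condition. Indeed, $L$ then has a root $\alpha$, with root subgroups $x_{\pm\alpha}$. For $h=0$ take $g_1=t_1x_\alpha(y)$ and $g_2=x_{-\alpha}(1)t_2$. For $h\geq1$ take $[a_1,a_1']=x_\alpha(y)x_{-\alpha}(1)$, which is possible since every element of $\mathrm{SL}_2(\CC)$ is a commutator. Take the remaining $g_j$ equal to $t_j$ and the remaining handle holonomies trivial. These points lie in \eqref{levi}, and $g_k^{-1}$ is conjugate to $t\,x_\alpha(y)x_{-\alpha}(1)$ for a fixed $t\in T$. A computation with $2\times2$ matrices shows that its image in $T/\langle s_\alpha\rangle$, and hence in $T/W$, varies with $y$.

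Altogether, the points of the fiber with infinite centralizer form a set of dimension at most
\[
e+r-(m-1)u-\epsilon,
\]
maximized over $P$, where $\epsilon=1$ if $r\geq2$ and $\epsilon=0$ if $r=1$. This is at most $e$. So all fibers have pure dimension $e$, and $\beta$ is flat, being an equidimensional map of smooth varieties. It is then smooth at good points.

The bound is less than $e$ unless $G=\mathrm{SL}_2$ and $m=2$. In that case a representation with infinite centralizer is a commuting pair. For a one-holed torus $e=5$, whereas commuting pairs form a variety of dimension $4$. For a pair of pants $e=3$. Over a non-exceptional point some boundary holonomy is regular semisimple, so the commuting pairs in the fiber form finitely many orbits of dimension $2$. This proves the density of good points.
\end{proof}

\subsection{Gluing along a divisor}

Let $C$ be a curve system. Note that $\ol H=\CC[(T/W)^p]$ is a polynomial ring. Let
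\[
R=\Bigl(\prod_{j=1}^s\Rep(S_j)\Bigr)\times_{(T/W)^{2n+b}}(T/W)^p.
\]
This is the scheme of representations of the pieces whose holonomies on the two sides of each cut have the same image in $T/W$. For $z\in\ol H$ let $R_z\subseteq R$ be the subscheme $z=0$. Since taking invariants is exact,
\[
\ol J/z\ol J=\CC[R_z]^{G^s}.
\]

\begin{proposition}\label{glue}
For every $z\in\ol H$ the map $\ol J/z\ol J\to\ol A/z\ol A$ induced by $\iota$ is injective. In particular $\ol J$ embeds in $\ol A$ and is a domain. If $z$ is irreducible, then $\ol J/z\ol J$ is reduced.
\end{proposition}
\begin{proof}
Suppose first that $z$ is zero or irreducible, and let $B=\Spec\ol H/z\ol H$. By Proposition \ref{fibers} the map $R_z\to B$ is flat, and its fibers are complete intersections. So $R_z$ is Cohen--Macaulay, and each of its components dominates $B$.

The three boundary circles of a pair of pants in $\Sigma_C$ come from at least two of the curves $c_1,\dots,c_p$. Hence the points of $(T/W)^p$ which are exceptional for some $S_j$ form a closed set of codimension at least two. It does not contain $B$. It follows that the points of $R_z$ which are good on every $S_j$ are dense in $R_z$. At these points $R_z$ is smooth over the reduced scheme $B$. Thus $R_z$ is generically reduced, and hence reduced.

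At such a point the two holonomies along each cut are regular and have the same image in $T/W$, so they are conjugate. The flat connections on the $S_j$ therefore glue to a flat connection on $\Sigma$, at which $z$ vanishes. If $y\in\ol J$ and $\iota(y)\in z\ol A$, then $y$ vanishes on a dense subset of the reduced scheme $R_z$. Thus $y\in z\ol J$.

For general $z\ne0$ we argue by induction on the number of irreducible factors. Let $z=z_1z_2$ with $z_1$ irreducible, and let $\iota(y)=z_1z_2a$. Then $y=z_1y_1$ with $y_1\in\ol J$. By Corollary \ref{Jfree} and the case $z=0$, the element $z_1$ is nonzero in the domain $\ol A$. So $\iota(y_1)=z_2a$, and $y_1\in z_2\ol J$.
\end{proof}

\subsection{The Poisson center of the algebra of integrals}

\begin{proposition}\label{poisson}
The Poisson center of $\ol J$ is $\ol H$.
\end{proposition}
\begin{proof}
Choose a hyperbolic metric on $\Sigma$ with geodesic boundary. Lift its holonomy to $\mathrm{SL}_2$ and compose with the principal homomorphism $\mathrm{SL}_2\to G$. The restriction to each $S_j$ has Zariski dense image in the principal subgroup. So it is irreducible and its centralizer is the center of $G$. Its boundary holonomies are regular semisimple.

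Near this point the moduli space of $\Sigma_C$ is smooth, and its symplectic leaves are the level sets of the boundary map \cite{FR,GHJW}. Hence, near the corresponding point, $\Spec\ol J\to(T/W)^p$ is a submersion whose fibers are symplectic leaves. A Poisson central element of $\ol J$ is locally constant along these fibers. Since $\ol J$ is a domain, such an element is algebraic over the fraction field of $\ol H$.

Let $H'\subseteq\ol J$ be the algebra of all elements which are algebraic over that field. We show that $H'=\ol H$. The rank of $H'$ over $\ol H$ is finite, because $\ol J$ is a finitely generated domain. A submodule of finite rank in a free module involves only finitely many basis vectors. So $H'$ is a finite $\ol H$-module, by Corollary \ref{Jfree}.

Let $z\in\ol H$ be irreducible. By definition $H'\cap z\ol J=zH'$. So $H'/zH'$ embeds in $\ol J/z\ol J$ and is reduced, by Proposition \ref{glue}. Thus the finite map $\Spec H'\to\Spec\ol H$ is \'etale over every point of codimension one, and hence over the complement of a closed set of codimension at least two. This complement in affine space is simply connected, and $\Spec H'$ is irreducible. So the map has degree one. As $\ol H$ is integrally closed, $H'=\ol H$.
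\end{proof}

\section{Commutants in skein algebras}\label{commutants}

\subsection{Quantum superintegrability}

Recall that $A$ is the skein algebra of $\Sigma$ over $\KK$ if $\partial\Sigma\neq\emptyset$, and its quotient from Definition \ref{defA} if $\Sigma$ is closed.

\begin{theorem}[Quantum superintegrability]\label{main}
Let $G$ be simple and simply connected, let $\Sigma$ be a connected surface with $\chi(\Sigma)<0$, and let $C$ be a curve system on $\Sigma$.
\begin{enumerate}
\item The maps $H_\cO\to J_\cO\to A_\cO$ are injective, and remain so modulo $\hbar$. The algebra $J$ is free over $H$, which is a polynomial algebra in $r(n+b)$ variables.
\item The commutant of $H$ in $A$ is $J$.
\item The fixed algebra in $A$ of any multitwist along $C$ is $J$.
\item The commutant of $J$ in $A$ is $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Corollary \ref{Jfree}, Proposition \ref{glue} and Lemma \ref{lift}. We omit $\iota$ from now on.

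Let $z\in H_\cO$ be monic. We claim that
\begin{equation}\label{saturated}
J\cap zA=zJ.
\end{equation}
The $\cO$-module $A_\cO/zA_\cO$ is torsion-free. Indeed, suppose that $\hbar a=za'$. Since $z$ is nonzero in the domain $\ol A$, we get $a'=\hbar a''$, and so $a=za''$. The module $J_\cO/zJ_\cO$ is free by Corollary \ref{Jfree}. The map $J_\cO/zJ_\cO\to A_\cO/zA_\cO$ is injective modulo $\hbar$ by Proposition \ref{glue}, hence injective by Lemma \ref{lift}. Inverting $\hbar$ gives \eqref{saturated}.

Skeins which avoid $C$ commute with $H$ and are fixed by all multitwists. Conversely, let $x\in A$ commute with $H$ or be fixed by a multitwist. By Proposition \ref{denominator} we have $zx\in J$ for some monic $z$. By \eqref{saturated} there is $y\in J$ with $zx=zy$. Since $A$ is a domain, $x=y$. This proves (2) and (3).

By (2), the commutant of $J$ is the center of $J$. Suppose it contains an element outside $H$. Expand that element in an $H_\cO$-basis of $J_\cO$ containing $1$, subtract its component along $1$, and multiply by a suitable power of $\hbar$. We obtain a central element of $J_\cO$ whose reduction lies in $\ol J\setminus\ol H$. This reduction is Poisson central, contradicting Proposition \ref{poisson}. This proves (4).
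\end{proof}

\begin{remark}
For $\partial\Sigma\neq\emptyset$, the chain $\ol H\subseteq\ol J\subseteq\ol A$ is the classical system of \cite{AR}. We have $\dim\ol A=-d\chi(\Sigma)$ and $\dim\ol J=\dim\ol A-rn$, which gives the counting condition
\[
\dim\ol H+\dim\ol J=\dim\ol A+rb
\]
for superintegrability. The case discussed in \cite{DRS} is a torus with $k$ holes. If we cut it into $k$ pairs of pants along $k$ curves which separate consecutive holes, the theorem says that all conserved quantities are generated by the skein algebras of these pairs of pants.
\end{remark}

\subsection{The commutant of a subsurface}

For a subsurface $S\subseteq\Sigma$, not necessarily connected, let $A(S)$ be the image of $\Sk(S)$ in $A$.

\begin{theorem}[Haag duality]\label{haag}
Let $G$ and $\Sigma$ be as in Theorem \ref{main}. Let $S$ be a compact subsurface of the interior of $\Sigma$ whose boundary circles are non-contractible in $\Sigma$, and let $S'$ be the closure of its complement. Then the commutant of $A(S)$ in $A$ is $A(S')$.
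\end{theorem}
\begin{proof}
Suppose first that $\partial S$ or $\partial\Sigma$ is nonempty. Among the circles of $\partial S$ which are not parallel to $\partial\Sigma$, choose one from each class of parallel circles. They form a curve system $C$. Up to isotopy, the components of $S$ and $S'$ are the components of $\Sigma_C$, each occurring once, together with annuli around some of the curves $c_1,\dots,c_p$. Accordingly
\[
J=J_S\otimes_HJ_{S'},
\]
where $J_S$ is the skein algebra of the non-annular components of $S$ with scalars extended from its boundary loops to $H$, and similarly for $S'$. By Theorem \ref{free} both factors are free over $H$, with bases containing $1$. So they embed in $J$, and hence in $A$.

Both $A(S)$ and $A(S')$ contain the Wilson loops along $C$, and $A(S')$ contains those along $\partial\Sigma$. Thus $A(S')=J_{S'}$, and $J_S$ is generated by $A(S)$ and central elements of $A$. It therefore suffices to compute the commutant of $J_S$.

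Since $H\subseteq J_S$, this commutant lies in $J$ by Theorem \ref{main}(2). Expanding in an $H$-basis of $J_{S'}$, we see that it equals $Z(J_S)\otimes_HJ_{S'}$, where $Z(J_S)$ is the center of $J_S$. Elements of $Z(J_S)$ are central in $J$, so $Z(J_S)=H$ by Theorem \ref{main}(4). The commutant is thus $J_{S'}$.

If $\Sigma$ is closed and $\partial S=\emptyset$, the only nontrivial assertion is that $A$ has center $\KK$. Choose a curve system $(c_1,c_2)$. By Theorem \ref{main}(4), applied to each curve separately, a central element is a combination of Wilson loops along $c_1$, and also a combination of Wilson loops along $c_2$. By Theorem \ref{main}(1) it is a scalar.
\end{proof}

\begin{remark}
Skein algebras are defined over $\mathbb Q(v)$, and commutants and fixed algebras are compatible with field extensions. For $\partial\Sigma\neq\emptyset$, the descriptions of commutants and fixed algebras in Theorems \ref{main} and \ref{haag} therefore also hold over $\CC$ for every transcendental value of $q$.
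\end{remark}

\section*{Conclusion}

We have shown that, for generic $q$ and every simple simply connected group, an observable which commutes with the Wilson loops along a curve system, or is fixed by a multitwist along it, can be drawn in the complement of the curves. This gives the quantum superintegrable systems on moduli spaces of flat connections together with their full algebras of integrals, and it yields Haag duality for subsurfaces. Some restriction on $q$ is necessary, since at roots of unity the skein algebra acquires a large center \cite{BW}. Our argument passes through $q=1$. It therefore does not cover algebraic values of $q$ of infinite order, and for closed surfaces it gives no information on the ideal divided out in Definition \ref{defA}.

\begin{thebibliography}{99}

\bibitem{AMR} J.E. Andersen, J. Mattes, N. Reshetikhin, \emph{Quantization of the algebra of chord diagrams}, Math. Proc. Cambridge Philos. Soc. \textbf{124} (1998).

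\bibitem{AR} S. Arthamonov, N. Reshetikhin, \emph{Superintegrable systems on moduli spaces of flat connections}, Comm. Math. Phys. \textbf{386} (2021), arXiv:1909.08682.

\bibitem{BFR} S. Baseilhac, M. Faitg, P. Roche, \emph{Noetherian and affine properties of quantum moduli and $\g$-skein algebras}, arXiv:2302.00396.

\bibitem{Ba} P. Baumann, \emph{Another proof of Joseph and Letzter's separation of variables theorem for quantum groups}, Transform. Groups \textbf{5} (2000).

\bibitem{BBJ} D. Ben-Zvi, A. Brochier, D. Jordan, \emph{Quantum character varieties and braided module categories}, Selecta Math. \textbf{24} (2018).

\bibitem{BW} F. Bonahon, H. Wong, \emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. \textbf{204} (2016).

\bibitem{Ca} P. Caldero, \emph{Adapted algebras for the Berenstein--Zelevinsky conjecture}, Transform. Groups \textbf{8} (2003).

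\bibitem{Co} J. Cooke, \emph{Excision of skein categories and factorisation homology}, Adv. Math. \textbf{414} (2023).

\bibitem{DRS} H. De Clercq, N. Reshetikhin, J. Stokman, \emph{Graphical calculus for quantum vertex operators, I: The dynamical fusion operator}, arXiv:2205.09464.

\bibitem{EK} P. Etingof, A. Kirillov Jr., \emph{Macdonald's polynomials and representations of quantum groups}, Math. Res. Lett. \textbf{1} (1994).

\bibitem{FG} V. Fock, A. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. \textbf{175} (2009).

\bibitem{FR} V. Fock, A. Rosly, \emph{Poisson structure on moduli of flat connections on Riemann surfaces and the $r$-matrix}, Amer. Math. Soc. Transl. Ser. 2 \textbf{191} (1999).

\bibitem{Go} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984).

\bibitem{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

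\bibitem{GJS} S. Gunningham, D. Jordan, P. Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. \textbf{232} (2023).

\bibitem{GHJW} K. Guruprasad, J. Huebschmann, L. Jeffrey, A. Weinstein, \emph{Group systems, groupoids, and moduli spaces of parabolic bundles}, Duke Math. J. \textbf{89} (1997).

\bibitem{JL} A. Joseph, G. Letzter, \emph{Separation of variables for quantized enveloping algebras}, Amer. J. Math. \textbf{116} (1994).

\bibitem{Ki} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012).

\bibitem{Kn} F. Knop, \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. \textbf{140} (1994).

\bibitem{Li} J. Li, \emph{The space of surface group representations}, Manuscripta Math. \textbf{78} (1993).

\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

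\bibitem{Ma} C. Manon, \emph{Newton--Okounkov polyhedra for character varieties and configuration spaces}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{PRV} K.R. Parthasarathy, R. Ranga Rao, V.S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967).

\bibitem{PS} J. Przytycki, A. Sikora, \emph{Skein algebras of surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), arXiv:1602.07402.

\bibitem{RS} N. Reshetikhin, J. Stokman, \emph{Quantum superintegrable spin systems on graph connections}, arXiv:2305.02767.

\bibitem{RSz} P. Roche, A. Szenes, \emph{Trace functionals on noncommutative deformations of moduli spaces of flat connections}, Adv. Math. \textbf{168} (2002).

\bibitem{SS} G. Schrader, A. Shapiro, \emph{The algebraic modular functor conjecture for quantum Teichm\"uller theory}, preprint (2025).

\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965).

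\end{thebibliography}

\end{document}
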